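# A short proof of the master equation and the BCOV equivalence for the Courant contact model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupka, Saberi, Strickland-Constable and Valach attach a field theory, the Courant contact model, to a Courant algebroid on an oriented dg ringed manifold. They show that it satisfies the classical master equation and that, on a Calabi–Yau fivefold, it is equivalent to minimal type I BCOV theory. We derive both statements from one formula: the contact form and the Lagrangian together form the lowest component of a conjugate of a square-zero element. The master equation follows because the conjugate also squares to zero. The BCOV field redefinition comes from writing the conjugation as a product of two factors.

## 1. Known results and what is new

The main result of [1] has two parts.

- **A.** The Courant contact model satisfies the classical master equation [1, §5.2]. It therefore defines a local $L_\infty$ algebra, which extends that of Roytenberg and Weinstein [5].
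- **B.** For the standard Courant algebroid on a Calabi–Yau fivefold, an explicit substitution identifies the model with minimal type I BCOV theory [1, §7.3]. This is the theory of Costello and Li [3], in the form with potentials given by Raghavendran, Saberi and Williams [4].

The only earlier proofs I know are those in [1]; the sequel [2] quotes the results. The proof of A treats $\bar\partial$ separately, varies the cubic term, and computes three variational derivatives. It then solves for the Hamiltonian vector field of a non-Darboux symplectic form, expands $\{S,S\}$ into seven terms, and cancels them using a quartic identity for the Courant bracket. For B, the cubic term is expanded by Cartan calculus and the substitution is left as a direct calculation.

**What is new is the proof.** The Courant axioms are used once, to check a small Lie superalgebra. After that, a single identity, equation (8), gives the symplectic form, Hamilton's equation and the master equation, with $\bar\partial$ included. No cubic or quartic identity has to be verified, and the symplectic form is never inverted. Part B follows from the group law of a Heisenberg group. Both parts are proved in full generality, with all signs. No result of [1] or [5] is used.

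The tools have precedents. Writing the Courant bracket as a derived bracket is due to Roytenberg [6]; related dg Lie algebras appear in Getzler [7] and Lavau–Palmkvist [8]. Obtaining Bianchi identities by conjugating a differential is the method of Greitz–Howe–Palmkvist [9] and Bonezzi–Hohm [10] for tensor hierarchies. The observation here is that the lowest such Bianchi identity contains the BV structure of the contact model.

## 2. Setting and statements

### Courant algebroids

Let $(M,\mathcal O)$ be a smooth dg ringed manifold over $\Bbbk=\mathbb R$ or $\mathbb C$. We only need that $(\mathcal O,\bar\partial)$ is a sheaf of commutative dg algebras which, forgetting $\bar\partial$, is a locally free $C^\infty$-algebra of finite rank.

A *Courant algebroid* is a dg $\mathcal O$-module $\mathcal E$, locally free of finite rank after forgetting $\bar\partial$. It carries a perfect graded symmetric pairing, an anchor $\rho:\mathcal E\to\operatorname{Der}\mathcal O$ and a bracket, all compatible with $\bar\partial$. Write $L_uw$ for the bracket of $u$ and $w$, and put $L_ua=\rho(u)a$ for $a\in\mathcal O$. Define $\mathcal D:\mathcal O\to\mathcal E$ by

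$$\langle u,\mathcal Da\rangle=L_ua. \tag{1}$$

The axioms say that $L_u$ is a derivation of the module structure, of the pairing and of the bracket, and that

$$L_uw+(-1)^{|u||w|}L_wu=\mathcal D\langle u,w\rangle. \tag{2}$$

Let $\mathcal O^!$ be the density-valued dual of $\mathcal O$. The operators $\bar\partial$ and $L_u$ act on it by integration by parts. An *$n$-orientation* is a closed section $\lambda_0$ of degree $-n$ inducing a quasi-isomorphism $\mathcal O[n]\to\mathcal O^!$. Put $\epsilon=(-1)^n$.

### The contact model

The fields are
$$(f,\xi,\lambda)\in\mathcal O[2]\oplus\mathcal E[1]\oplus\mathcal O^![-n],$$
expanded around $(0,0,\lambda_0)$. In formulas, $f$ is even, $\xi$ is odd, and $\lambda$ has parity $n$.

A *local form* is a differential polynomial in the components of the fields and their variations. The differential $\delta$ on field space is odd. Differential operators on $M$ extend to local forms by total derivatives and the Koszul rule. Vector fields on field space are local, so they commute with total derivatives. The symbol $\int$ means working modulo total derivatives.

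Define

$$
\begin{aligned}
\theta&=\delta f+\tfrac12\langle\xi,\delta\xi\rangle,\\
h&=\bar\partial f+\tfrac12\langle\xi,\bar\partial\xi\rangle+L_\xi f+\tfrac16\langle\xi,L_\xi\xi\rangle .
\end{aligned}
$$

The *Courant contact model* is given by

$$\vartheta=\int\lambda\theta,\qquad \omega=\delta\vartheta,\qquad S=\int\lambda h .$$

The form $\omega$ has degree $2-n$, and $S$ has degree $3-n$. We also put

$$v=\bar\partial\xi+\mathcal Df+\tfrac12L_\xi\xi,\qquad \nabla=\bar\partial+L_\xi .$$

For an odd vector field $X$, let $\iota_X$ be the even derivation that replaces the variation $\delta\Phi$ of each field by $X\Phi$. We call $X$ a Hamiltonian vector field of $S$ if $\iota_X\omega=\delta S$, and then $\{S,S\}=XS$. This agrees with [1], where $i_X=-\iota_X$.

**Theorem A.** *For every Courant algebroid and every $n$-orientation, $S$ has the Hamiltonian vector field*

$$Q\xi=v,\qquad Qf=h-\tfrac12\langle\xi,v\rangle,\qquad Q\lambda=\nabla\lambda .$$

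*Moreover $\{S,S\}=0$ and $Q^2=0$. Hence $Q$ defines a local $L_\infty$ algebra.*

### BCOV theory

Let $M$ be a complex $n$-fold with a holomorphic volume form $\Omega$, and let $\mathcal O=\Omega^{0,\bullet}$. The *standard Courant algebroid* is
$$\mathcal E=\Omega^{0,\bullet}(T^{1,0})\oplus\Omega^{0,\bullet}(T^{*1,0})$$
with the Dorfman bracket. We write $\xi=x+\alpha$ and treat the frames $\partial_i$ and $dz^i$ as even. We need the following parts of the definition.

- Both summands are isotropic, and $\langle x,\alpha\rangle=x\vee\alpha=i_x\alpha=x^i\alpha_i$.
- $\mathcal Da=\partial a=\partial_ia\,dz^i$.
- Vector fields are closed under the bracket.
- $L_\alpha$ kills functions and one-forms.
- For odd $x$ and $\alpha$, we have $L_\alpha x=i_x\partial\alpha=x^i(\partial_i\alpha_j-\partial_j\alpha_i)\,dz^j$. This is the usual term $-i_x\partial\alpha$ with its Koszul sign.

The BCOV fields are even $\beta,\nu\in\Omega^{0,\bullet}$, odd $\mu\in\Omega^{0,\bullet}(T^{1,0})$ and odd $\gamma\in\Omega^{0,\bullet}(T^{*1,0})$. The theory is

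$$
\begin{aligned}
\omega_B&=\int\Omega\,(\delta\beta\,\delta\nu+\delta\mu\vee\delta\gamma),\\
S_B&=S_{\bar\partial}+\int\Omega\Big(\mu\vee\partial\beta+\frac{i_\mu i_\mu\partial\gamma}{2(1-\nu)}\Big),
\end{aligned}
$$

where $S_{\bar\partial}$ is the Hamiltonian of $\bar\partial$. For $n=5$ this is minimal type I BCOV theory with potentials. The sign of $\nu$ is discussed at the end of §5.

**Theorem B.** *The substitution*

$$f=\beta-\frac{\mu\vee\gamma}{2(1-\nu)},\qquad \alpha=\epsilon\gamma,\qquad x=\frac{\epsilon\mu}{1-\nu},\qquad \lambda=\epsilon\,\Omega(1-\nu) \tag{3}$$

*takes $(\omega,S)$ to $(\omega_B,S_B)$. It is an isomorphism of local $L_\infty$ algebras preserving the symplectic forms, where $\lambda_0=\epsilon\Omega$. In particular, for $n=5$ it is an equivalence of BV theories.*

For $n=5$, (3) is exactly the substitution in [1, §7.3].

## 3. The conjugation formula

All identities in this section are local, so we work on an open set where $\mathcal E$ is free. Let $O$ and $E$ be the spaces of local forms with values in $\mathcal O$ and $\mathcal E$.

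Let $\mathfrak a$ be the Lie superalgebra of pairs of $\Bbbk$-linear operators, one on $O$ and one on $E$, that act as derivations of the pairing and of the bracket. It contains $\bar\partial$, $\delta$, every $L_u$, and every vector field on field space.

Introduce odd symbols $s$ and $\Theta$, and set

$$\mathfrak g=O\oplus sE\oplus\mathfrak a\oplus\Bbbk\Theta ,$$

with the summands in *weights* $-2,-1,0,1$. Use the commutator on $\mathfrak a$. For $P\in\mathfrak a$, $a\in O$ and $u,w\in E$, put

$$
\begin{gathered}
[P,a]=Pa,\qquad [P,su]=(-1)^{|P|}sPu,\qquad [su,sw]=-(-1)^{|u|}\langle u,w\rangle,\\
[\Theta,su]=L_u,\qquad [\Theta,a]=-s\mathcal Da .
\end{gathered}
$$

All brackets not determined from these by graded antisymmetry are zero.

**Lemma.** *$\mathfrak g$ is a Lie superalgebra.*

*Proof.* The subspace $O\oplus sE$ is a Heisenberg superalgebra with $O$ central, and $\mathfrak a$ acts on it by derivations. So $\mathfrak g_{\le0}$ is a semidirect product. It remains to show that $d=[\Theta,\cdot\,]$ is a square-zero derivation of $\mathfrak g_{\le0}$.

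If $E=0$, then $d=0$. Otherwise choose $e,e'$ with $\langle e,e'\rangle=1$. Then every element of $O$ is a pairing, since $a=\langle ae,e'\rangle$. The derivation rule has four cases.

- On $(a,a')$, every term is zero.
- On $(su,a)$, it is (1).
- On $(su,sw)$, it is $(-1)^{|u|}s$ applied to (2).
- On pairs containing $P\in\mathfrak a$, it says $P\mathcal D=\mathcal DP$ and $[P,L_u]=L_{Pu}$. The first holds on pairings, by applying $P$ to (2). The second holds on $E$ by the definition of $\mathfrak a$. It then holds on pairings, since both sides are derivations of the pairing.

Finally, $d^2$ is a derivation that kills $\mathfrak a$ and $sE$. It therefore kills $O=[sE,sE]$. ∎

For any even $f\in O$ and odd $\xi\in E$, the map $T=[\,\cdot\,,f+s\xi]$ is an even derivation of $\mathfrak g$ that lowers weight. Thus $T^4=0$, and
$$g_{f,\xi}=e^T$$
is an automorphism of $\mathfrak g$. By the definition of the brackets, $T$ kills $O$, and

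$$T\Theta=L_\xi-s\mathcal Df,\qquad TP=Pf+(-1)^{|P|}sP\xi,\qquad T(su)=-\langle\xi,u\rangle. \tag{4}$$

Hence $T^2\Theta=2L_\xi f-sL_\xi\xi$ and $T^3\Theta=\langle\xi,L_\xi\xi\rangle$. For odd $P\in\mathfrak a$ we also have $T^2P=\langle\xi,P\xi\rangle$. Summing the exponential gives, for odd $P$,

$$
\begin{aligned}
g_{f,\xi}(\Theta+P)={}&\Theta+(P+L_\xi)-s\big(P\xi+\mathcal Df+\tfrac12L_\xi\xi\big)\\
&+\big(Pf+\tfrac12\langle\xi,P\xi\rangle+L_\xi f+\tfrac16\langle\xi,L_\xi\xi\rangle\big).
\end{aligned} \tag{5}
$$

Now let $f,\xi$ be the fields and take $P=\delta+\bar\partial$. Then (5) reads

$$\boxed{\,g_{f,\xi}(\Theta+\delta+\bar\partial)=\Theta+(\delta+\nabla)-s(\delta\xi+v)+(\theta+h).\,} \tag{6}$$

## 4. Proof of Theorem A

For odd $Z\in\mathfrak g$, write $Z^2=\frac12[Z,Z]$. Since $\Theta$ commutes with itself and with $\mathfrak a$, every odd $P\in\mathfrak a$ satisfies

$$(\Theta+P)^2=P^2. \tag{7}$$

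As $(\delta+\bar\partial)^2=0$, the right side of (6) squares to zero. In weight $-2$ this says

$$(\delta+\nabla)(\theta+h)=\tfrac12\langle\delta\xi+v,\delta\xi+v\rangle. \tag{8}$$

The parts of (8) of form degree $2$, $1$ and $0$ on field space are

$$\delta\theta=\tfrac12\langle\delta\xi,\delta\xi\rangle,\qquad \delta h+\nabla\theta=\langle v,\delta\xi\rangle,\qquad \nabla h=\tfrac12\langle v,v\rangle .$$

We use them in this order. For odd $a\in O$ we have $\lambda a=\epsilon\,a\lambda$, and integration by parts reads $\int a\,\nabla\lambda=\int(\nabla a)\lambda$. The definition of $Q$ gives $\iota_Q\theta=h$.

**The symplectic form.** The first identity gives

$$\epsilon\,\omega=\int\Big(\tfrac12\langle\delta\xi,\delta\xi\rangle\lambda-\theta\,\delta\lambda\Big).$$

**Hamilton's equation.** Contract with $Q$, integrate by parts, and use the second identity:

$$\epsilon\,\iota_Q\omega=\int\big(\langle v,\delta\xi\rangle\lambda-\theta\,\nabla\lambda-h\,\delta\lambda\big)=\int\big((\delta h)\lambda-h\,\delta\lambda\big)=\epsilon\,\delta S .$$

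**The master equation.** Contract again, integrate by parts, and use the third identity:

$$\epsilon\,QS=\epsilon\,\iota_Q\iota_Q\omega=\int\big(\langle v,v\rangle\lambda-2h\,\nabla\lambda\big)=\int\big(\langle v,v\rangle-2\nabla h\big)\lambda=0 .$$

**$Q^2=0$.** This follows from the master equation when $\omega$ is strictly nondegenerate. The following argument also covers orientations that are only quasi-isomorphisms.

Put $P=\bar\partial-Q$ in (5). The terms of negative weight vanish by the definition of $Q$, so

$$g_{f,\xi}(\Theta+\bar\partial-Q)=\Theta+\nabla-Q .$$

Square both sides using (7) and $[\bar\partial,Q]=0$, and expand $g_{f,\xi}(Q^2)$ by (4):

$$Q^2+s\,Q^2\xi+\big(Q^2f-\tfrac12\langle\xi,Q^2\xi\rangle\big)=(\nabla-Q)^2 .$$

The right side has weight $0$. Hence $Q^2\xi=0$, $Q^2f=0$ and $\nabla^2=[Q,\nabla]=L_v$. The last is an identity of differential operators on $\mathcal O$, so it holds on $\mathcal O^!$ by transposition. Therefore
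$$Q^2\lambda=Q\nabla\lambda=L_v\lambda-\nabla^2\lambda=0.$$

Finally, $Q$ vanishes at $(0,0,\lambda_0)$ because $\bar\partial\lambda_0=0$. Its Taylor coefficients there are polydifferential operators, so they define a local $L_\infty$ algebra. ∎

Written out, $Qf=\bar\partial f+\frac12L_\xi f-\frac1{12}\langle\xi,L_\xi\xi\rangle$. So the restriction of $Q$ to $(f,\xi)$ is the Roytenberg–Weinstein differential, and the argument reproves that it squares to zero.

## 5. Proof of Theorem B

Put $\beta=f+\frac12x\vee\alpha$, in agreement with (3). The derivations $T_1=[\,\cdot\,,sx]$ and $T_2=[\,\cdot\,,\beta+s\alpha]$ have commutator $-[\,\cdot\,,x\vee\alpha]$, which commutes with both. The Heisenberg relation $e^{T_1}e^{T_2}=e^{T_1+T_2+\frac12[T_1,T_2]}$ therefore gives

$$g_{f,\,x+\alpha}=g_{0,x}\circ g_{\beta,\alpha}.$$

We compute (6) in these two steps, with $P=\delta+\bar\partial$. One-forms are isotropic, and $L_\alpha$ kills $\alpha$ and $\beta$. So (5) gives

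$$g_{\beta,\alpha}(\Theta+P)=(\Theta+P+L_\alpha)-s(P\alpha+\partial\beta)+P\beta .$$

Apply $g_{0,x}$ and keep the part of weight $-2$. By (5), the first summand contributes

$$\tfrac12\langle x,(P+L_\alpha)x\rangle+\tfrac16\langle x,L_xx\rangle=\tfrac12\,i_xi_x\partial\alpha ,$$

because $Px$ and $L_xx$ are vector fields. By (4), the second contributes $x\vee(P\alpha+\partial\beta)$. The third is unchanged. Comparing with (6) and separating form degrees, we obtain

$$
\begin{aligned}
\theta&=\delta\beta+x\vee\delta\alpha,\\
h&=\bar\partial\beta+x\vee\bar\partial\alpha+x\vee\partial\beta+\tfrac12\,i_xi_x\partial\alpha .
\end{aligned} \tag{9}
$$

No derivative of $x$ occurs in (9), so the rest of the substitution is just multiplication. Inserting (3) gives

$$
\begin{aligned}
\vartheta&=\epsilon\int\Omega\big((1-\nu)\,\delta\beta+\mu\vee\delta\gamma\big),\\
S&=\epsilon\int\Omega\big((1-\nu)\,\bar\partial\beta+\mu\vee\bar\partial\gamma\big)+\int\Omega\Big(\mu\vee\partial\beta+\frac{i_\mu i_\mu\partial\gamma}{2(1-\nu)}\Big).
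\end{aligned}
$$

Moving $\delta$ past $\Omega$ produces the sign $\epsilon$, so $\delta\vartheta=\omega_B$. Since $\bar\partial\Omega=0$, integration by parts shows that $\delta$ of the first term of $S$ is

$$\int\Omega\big(\bar\partial\beta\,\delta\nu+\delta\beta\,\bar\partial\nu+\bar\partial\mu\vee\delta\gamma+\delta\mu\vee\bar\partial\gamma\big)=\iota_{\bar\partial}\,\omega_B .$$

That term is therefore $S_{\bar\partial}$, and $S=S_B$.

The substitution (3) is a formal power series without derivatives, and it sends the origin to $(0,0,\epsilon\Omega)$. It is invertible: $\lambda$ determines $\nu$, and then
$$\mu=\epsilon(1-\nu)x,\qquad \gamma=\epsilon\alpha,\qquad \beta=f+\tfrac12x\vee\alpha.$$
It matches the actions and the nondegenerate symplectic forms, so it matches the Hamiltonian vector fields. It is thus an isomorphism of local $L_\infty$ algebras preserving the symplectic forms. In particular, Theorem A gives the master equation for $S_B$. ∎

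**Two remarks on signs.**

1. The sign of the background $\lambda_0=\pm\Omega$ is immaterial. By (9), the map $(f,x,\alpha,\lambda)\mapsto(-f,x,-\alpha,-\lambda)$ preserves $\vartheta$ and $S$.

2. The BCOV action displayed in [1, §7.2] has denominator $1+\nu$. We use $1-\nu$, which is the denominator in [4] and the one produced by the substitution of [1], whose pole is at $\nu=1$. Negating all four BCOV fields preserves $\omega_B$ and the quadratic terms, and turns the interaction into $-i_\mu i_\mu\partial\gamma/\big(2(1+\nu)\big)$. This is the displayed expression with the opposite sign convention for the double contraction, so that reading is covered as well.
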